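# Many-body localization without a level-spacing assumption in chains with exponentially weak bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The many-body localized (MBL) phase is characterized by a complete set of quasi-local integrals of motion. Existing constructions of such a set in arbitrarily long interacting chains either assume a bound on the many-body level spacing or rely on a heavy-tailed distribution of bonds. We prove localization at all energies, with no spectral assumption, for a spin chain in a random field with arbitrary nearest-neighbor interactions of random amplitude. The condition is that every $n$ consecutive bonds contain one of strength at most $\gamma^n$, with $\gamma$ small. This covers Heisenberg and mixed-field Ising chains whose exchange has a smooth quasiperiodic envelope. The main step is to show that the smallest level spacing of $n$ spins is, with high probability, only exponentially small. It follows from a rigorous renormalization of near-degeneracies, which also applies to a class of independent bonds. Chains with independent bonds of bounded density are not covered.

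## I. Introduction

An isolated interacting system usually acts as its own heat bath. Strong disorder can prevent this (Gornyi et al., 2005; Basko et al., 2006). The resulting MBL phase is described by a complete set of quasi-local integrals of motion, or LIOMs (Serbyn et al., 2013; Huse et al., 2014). As reviewed by Abanin et al. (2019), this one structure accounts for the area law in excited states, the absence of transport and the memory of initial conditions. But in which interacting chains can the LIOMs be shown to exist?

The difficulty lies in resonant regions. Every long chain contains stretches where perturbation theory fails. Such a stretch can be diagonalized exactly, but its eigenstates survive coupling to the rest of the chain only if its levels are not too close together. Very little is known rigorously about the level spacing of a strongly interacting region.

Imbrie (2016) therefore assumed *limited level attraction*: the smallest spacing of $n$ spins is below $\delta$ with probability at most $C^n\delta^\nu$. Complete proofs of MBL under this assumption have recently been given by De Roeck et al. (2026) and Borgnia et al. (2026). The assumption itself remains open. Without it, De Roeck et al. (2024) proved localization on rare segments and deduced anomalous heat conduction, and Elgart and Klein (2026) treated the random XXZ chain in fixed energy intervals.

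The closest result to ours is also due to Borgnia et al. (2026). They proved MBL at all energies, unconditionally, for the mixed-field Ising chain with a particular heavy-tailed law of independent bonds. In their construction very weak bonds separate blocks, which are then merged one scale at a time.

How weak must such bonds be? For a general block of $n$ spins, the direct algebraic estimate of the smallest spacing is of order $\exp(-Cn4^n)$. Used alone, it calls for doubly exponentially weak bonds. The mean spacing, however, is of order $2^{-n}$, which suggests that exponentially weak bonds should be enough.

Here we prove that they are, for every nearest-neighbor interaction. We do so by deriving the level-spacing bound that the construction needs. To our knowledge, this is the first unconditional proof of a complete set of LIOMs in a finite-range interacting chain whose weak bonds are only exponentially small.

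Several ingredients come from earlier work:

- Discriminants were used to bound single-particle level spacings by Imbrie and Mavi (2016).
- Dietlein and Elgart (2021) applied Cartan's lemma to the discriminant of a cluster of levels.
- Rescaling the couplings of a block to avoid resonances is a device of Imbrie (2016).
- Block-by-block diagonalization follows Borgnia et al. (2026) and, in spirit, the real-space renormalization of Pekker et al. (2014) and Vosk et al. (2015).

The new element is a flow inequality for near-degeneracies, whose constants do not depend on how many levels are involved.

Section II defines the model and states the results. Section III develops the flow and proves the level-spacing bound. Section IV constructs the LIOMs and derives their consequences. Section V describes what remains open.

## II. The localized phase in chains with weak bonds

### A. Model

We consider an open chain of $L$ spins $1/2$ with the Hamiltonian

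$$
H=\sum_{x=1}^{L}\left(h_x\sigma^z_x+w_xA_x\right)+\sum_{x=1}^{L-1}u_xV_x. \tag{1}
$$

Here $A_x$ is a fixed Hermitian operator on site $x$, possibly zero, and $V_x$ is a Hermitian operator on sites $x,x+1$. Both have norm at most one. We call $\|V_x\|$ the *strength* of bond $x$.

The amplitudes $h_x,w_x,u_x$ are random and lie in $[-1,1]$. The operators $V_x$ may also be random. All $h_x$, all $w_x$ and all pairs $(u_x,V_x)$ are independent. The densities of $h_x$ and $w_x$, and the density of $u_x$ given $V_x$, are bounded by a constant $\rho$.

Taking $V_x\propto\boldsymbol\sigma_x\cdot\boldsymbol\sigma_{x+1}$ and $A_x=0$ gives the random-field Heisenberg chain. Taking $V_x\propto\sigma^z_x\sigma^z_{x+1}$ and $A_x=\sigma_x^x$ gives the mixed-field Ising chain.

We impose one of two conditions, each with a small parameter $\gamma$.

**(A)** The $V_x$ are not random. For every $n\ge n_0$, any $n$ consecutive bonds include one with $\|V_x\|\le\gamma^n$.

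**(B)** There are $c>0$ and $0<\theta<1$ such that, for all $x$ and all $y\ge1$,

$$
\mathbb P\left(\|V_x\|\le\gamma^y\right)\ge c\,e^{-(\ln y)^\theta}.
$$

Our main interest is in (A). One example is the hierarchical chain with $\|V_x\|=\gamma^{2^{k+1}}$, where $2^k$ is the largest power of two dividing $x$. Another is the smooth quasiperiodic envelope

$$
\|V_x\|=\exp\left(-\frac{a}{|\sin\pi(\alpha x+\vartheta)|}\right), \tag{2}
$$

with $\alpha$ badly approximable, for instance the golden mean. Any $n$ consecutive phases $\alpha x+\vartheta$ come within $C_\alpha/n$ of an integer. Hence (A) holds for every $\vartheta$, with $n_0=1$ and $\gamma=e^{-a/(\pi C_\alpha)}$.

In both examples, the fraction of bonds weaker than $e^{-y}$ falls off as $1/y$. This is the borderline at which the logarithm of the strength ceases to have a finite mean. For independent bonds with any heavier power-law tail in $y$, the weakest of $n$ bonds would typically be superexponentially small.

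### B. Level spacing and emergent integrability

For an interval $I$, let $H_I$ contain the terms of Eq. (1) supported in $I$. Let $\Delta(I)$ be the smallest spacing of its eigenvalues, counted with multiplicity.

To treat both conditions together, we introduce a growth function $\varphi$. Under (A), $\varphi(m)=m$. Under (B), $\varphi(m)=m$ for $m\le1$, and

$$
\varphi(m)=m\,e^{(\ln m)^\beta}\quad(m\ge1),\qquad \beta=\frac{2}{1+\theta}. \tag{3}
$$

Fix $q\ge1$ and $\varepsilon>0$. The constants $\gamma_0$ and $n_1$ below depend only on $q,\varepsilon,\rho$, and on $n_0$ or $c,\theta$. They do not depend on $L$ or on the form of the interaction.

**Theorem 1.** *Assume (A) or (B) with $\gamma\le\gamma_0$. For every interval $I$ of $n$ sites and every $m\ge n$,*

$$
\mathbb P\left(\Delta(I)<\gamma^{\varphi(m)/7}\right)\le\varepsilon\,m^{-q}. \tag{4}
$$

Condition (A) for a given $\gamma$ implies the same condition for any larger value. Thus, under (A), $\Delta(I)\ge\gamma_0^{n/7}$ with high probability, however small $\gamma$ is. The exponential order cannot be improved, because $\|H_I\|\le3n$ forces $\Delta(I)\le6n/(2^n-1)$.

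**Theorem 2.** *Assume (A) or (B) with $\gamma\le\gamma_0$. For every $L$ there are a unitary $U$ and random integers $R_x\ge1$ with the following properties. Write $\tau^z_x=U\sigma^z_xU^\dagger$.*

*(i) The $\tau^z_x$ are a complete set of integrals of motion:*

$$
H=\sum_S J_S\prod_{x\in S}\tau^z_x. \tag{5}
$$

*If $x\in S$ and the smallest interval containing $S$ has $d>R_x$ sites, then $|J_S|\le2\gamma^{d/4}$.*

*(ii) Let $O$ act on site $x$, and let $r\ge R_x$. Each of $UOU^\dagger$ and $U^\dagger OU$ differs in norm by at most $4\gamma^{r/12}\|O\|$ from an operator supported within distance $r$ of $x$.*

*(iii) For all integers $r\ge n_1$,*

$$
\mathbb P(R_x>r)\le\varepsilon\,r^{-q}. \tag{6}
$$

*Under (A) with $n_0=1$ one can take $n_1=1$. Under (B), this probability also decays faster than every power of $r$, uniformly in $x$ and $L$.*

The length $R_x$ is the size of the largest resonant block containing $x$. We have not optimized any numerical constant.

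### C. Physical picture

Suppose that a block has a group of nearly degenerate levels. We measure this defect by a length $\ell$, roughly the size the block must reach before its weak bonds become smaller than the splittings in the group. The defect is harmless once the block is longer than $\ell$.

The danger is that coupling to a neighbor could make the splittings much smaller, so that $\ell$ would outrun the block. We show that an exponentially weak random bond is very unlikely to do this. A single defect increases its $\ell$ by a factor of at most $6/5$ in one merger, while the block grows by a factor of at least $3/2$. Two defects can reinforce each other, but their meeting is of second order in the density of defects. A small density therefore flows to zero.

## III. Renormalization of near-degeneracies

### A. A length scale for degeneracy

Set

$$
\lambda=\tfrac1{100}\ln(1/\gamma),\qquad g_n=\lambda\varphi(n),\qquad\delta_n=e^{-12g_n},
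$$

and assume throughout that $\lambda\ge2$. For an interval $I$ of $n$ sites with levels $E_a$, define

$$
\Phi(I)=\max_{\mathcal W}\sum_{\substack{a<b\\E_a,E_b\in\mathcal W}}\ln\frac{\delta_n}{|E_a-E_b|}. \tag{7}
$$

The maximum is over closed energy windows $\mathcal W$ of width $\delta_n$. Every term is nonnegative, and

$$
\Delta(I)\ge\delta_ne^{-\Phi(I)}. \tag{8}
$$

We define the *degeneracy length* $\ell(I)$ by $\lambda\varphi(\ell(I))=\Phi(I)$.

The function $\ln\varphi(e^y)$ is convex in $y$, with slope at least one. This gives the two properties we need:

$$
\varphi(km)\ge k\varphi(m)\qquad(k\ge1), \tag{9}
$$

$$
\varphi(m)\varphi(m')\le\varphi(n)\,\varphi(mm'/n)\qquad(m,m'\ge n). \tag{10}
$$

A bond of $I$ is a *middle bond* if it divides $I$ into parts $I_\pm$ whose sizes satisfy $n/3\le n_\pm\le2n/3$. For $n\ge2$ there are at least $n/4$ middle bonds.

In Secs. III.B and III.C the operators $V_x$ are held fixed, and all bounds are uniform in them. The letter $C$ denotes constants independent of $n$ and $\gamma$.

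### B. Three estimates

The first estimate is crude. We use it only for small blocks and on rare events. Here $\|\cdot\|_p$ denotes the $L^p$ norm over the disorder.

**Lemma 1.** *The spectrum of $H_I$ is almost surely simple. For every $p\ge1$ there is $C=C(p,\rho)$ such that*

$$
\|\ell(I)\|_p\le C\,32^n/\lambda,\qquad\|\ell(I)\|_p\le C\,\varphi^{-1}(32^n). \tag{11}
$$

*Proof.* Label the sites $1,\dots,n$ and fix all amplitudes except the fields. Let $k=2^n(2^n-1)$ and $\mathcal D=\prod_{a<b}(E_a-E_b)^2$.

Substitute $h_n=z$ and $h_x=y_x+2^{x-n}z$ for $x<n$. The Jacobian is one, and $|y_x|\le2$. The eigenvalues of $\sum_x2^{x-n}\sigma_x^z$ are separated by at least $2^{-n}$. Hence $\mathcal D$ is a polynomial of degree $k$ in $z$, with leading coefficient at least $2^{-nk}$. For every complex $z_0$,

$$
\int_{-1}^1|z-z_0|^{-1/2}\,dz\le4. \tag{12}
$$

Factorizing $\mathcal D$ and applying Hölder's inequality gives

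$$
\mathbb E\,\mathcal D^{-1/(2k)}\le\rho^n4^n2^{n/2}.
$$

Since $\mathcal D\le\Delta^2(6n)^k$, it follows that $\mathbb E\,\Delta^{-1/k}\le(14\rho)^n$. Thus, for $t\ge0$,

$$
\mathbb P\left(\ln(1/\Delta)>k\,[\,n\ln(14\rho)+t\,]\right)\le e^{-t}.
$$

Equation (7) has at most $k/2$ terms, each at most $\ln(1/\Delta)$. Therefore $\|\Phi\|_p\le C32^n$.

The first bound in Eq. (11) follows from $\varphi(\ell)\ge\ell$. The second follows from Eq. (9), which gives $\ell\le\max(1,\Phi/32^n)\,\varphi^{-1}(32^n)$. ∎

The second estimate excludes accidental resonances between neighboring blocks. A *frequency* of a block is a difference of two of its levels, with zero allowed.

**Lemma 2.** *Divide $I$ into two intervals $I_\pm$, and let $g\ge2$. Outside an event of probability at most $C^ne^{-g}$, all frequencies $\omega_\pm$ of $I_\pm$ satisfy*

$$
|\omega_-+\omega_+|\ge e^{-g}\max(|\omega_-|,|\omega_+|). \tag{13}
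$$

*Proof.* Fix the amplitudes in $I_+$ and the indices of the four levels, with levels numbered in increasing order. If $\omega_+=0$, there is nothing to prove. Otherwise, failure of Eq. (13) implies $|\omega_-+\omega_+|<2e^{-g}|\omega_+|$.

The block $I_-$ has $k\le3n$ amplitudes. Their joint density is at most $(2\rho)^k$ times the uniform probability density on $[-1,1]^k$. Let $s$ be the largest of their absolute values. Under the uniform law, $s$ is independent of the direction of the amplitude vector, and $\ln s$ has density at most $k$.

Along a fixed direction, $\omega_-$ is proportional to $s$. Failure therefore confines $\ln s$ to an interval of length at most $5e^{-g}$. Summing over the $4^n$ choices of indices bounds the failure probability by $15n(32\rho^3)^ne^{-g}$. ∎

The third estimate is of Cartan type. What matters is that the exponent $6/5$ holds however small $|f(0)|$ is.

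**Lemma 3.** *Let $f$ be analytic near the disk $|z|\le T$, where $T>21$. Suppose that $|f|\le1$ on this disk and $f(0)\ne0$. If $u\in[-1,1]$ has density at most $\rho$, then*

$$
\mathbb P\left(|f(u)|<|f(0)|^{6/5}\right)\le31\rho\,T^{-1/20}. \tag{14}
$$

*Proof.* Put $F=-\ln|f(0)|$. Let $z_1,\dots,z_\nu$ be the zeros in $|z|<21$, with multiplicity. Write

$$
f=f_1\prod_jb_j,\qquad b_j(z)=\frac{T(z-z_j)}{T^2-\bar z_jz}.
$$

The maximum principle gives $|f_1|\le1$. Since $|b_j(0)|\le21/T$, we have $F\ge\nu\ln(T/21)$.

The function $-\ln|f_1|$ is nonnegative and harmonic in $|z|<21$. By Harnack's inequality, its value at $u$ is at most $11/10$ times its value at zero. Also,

$$
|b_j(u)|\ge\frac{|u-z_j|}{2T}\ge|b_j(0)|\,\frac{|u-z_j|}{42}.
$$

Together these bounds give

$$
-\ln|f(u)|\le\tfrac{11}{10}F+Q(u),\qquad Q(u)=\sum_j\ln\frac{42}{|u-z_j|}.
$$

If $\nu=0$, the event in Eq. (14) is empty. Otherwise it requires $Q>F/10\ge(\nu/10)\ln(T/21)$. Hölder's inequality and Eq. (12) give $\mathbb E\,e^{Q/(2\nu)}\le4\sqrt{42}\,\rho$. Markov's inequality then bounds the probability by $4\sqrt{42}\,\rho\,(21/T)^{1/20}\le31\rho T^{-1/20}$. ∎

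### C. Merging two blocks

We can now establish the flow inequality. Write $g=g_n$, $\ell_\pm=\ell(I_\pm)$ and $\Phi_\pm=\Phi(I_\pm)$.

**Lemma 4.** *Suppose that a middle bond $V$ of $I$ has strength at most $\gamma^{\varphi(n)/4}=e^{-25g}$. Outside an event of probability at most $C^ne^{-g/2}$,*

$$
\ell(I)\le\max\left\{\tfrac65\ell_-,\ \tfrac65\ell_+,\ \frac{10\,\ell_-\ell_+}{n}\right\}. \tag{15}
$$

*Proof.* Write $H_I=H_0+uV$, where $H_0=H_{I_-}+H_{I_+}$. Fix the amplitudes in $I_\pm$ so that both spectra are simple and Eq. (13) holds. By Lemma 2 this discards probability at most $C^ne^{-g}$. The amplitude $u$ remains random.

*Clusters of the decoupled blocks.* The levels of $H_0$ are labeled by pairs of levels of $I_-$ and $I_+$. Divide the spectrum into clusters by cutting at every spacing larger than $e^{-11g}$. A cluster has diameter at most $(2^n-1)e^{-11g}\le e^{-10g}$.

Fix a cluster $\mathcal C$. Let $\mathcal A_\pm$ be the sets of levels of $I_\pm$ that occur in it, and put $m_\pm=|\mathcal A_\pm|$. By Eq. (13), each $\mathcal A_\pm$ has diameter at most $e^{-9g}$. Equation (9) gives $g_{n_\pm}\le2g/3$, so $\delta_{n_\pm}\ge e^{-8g}$. Thus $\mathcal A_\pm$ fits in a window of Eq. (7), and the sums

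$$
\Sigma_\pm=\sum_{\{a,b\}\subset\mathcal A_\pm}\ln\frac{\delta_{n_\pm}}{|E^\pm_a-E^\pm_b|}
$$

satisfy

$$
\tfrac12m_\pm(m_\pm-1)\,g\le\Sigma_\pm\le\Phi_\pm. \tag{16}
$$

Two members of $\mathcal C$ differ in energy by $\omega_-+\omega_+$, where $\omega_\pm$ are frequencies of the two parts. Define

$$
F_{\mathcal C}=\sum_{\text{pairs in }\mathcal C}\ln\frac{e^{-10g}}{|\omega_-+\omega_+|}.
$$

If the two members have different left levels, Eq. (13) bounds their term by $\ln(\delta_{n_-}/|\omega_-|)$. Each pair of left levels arises at most $m_+^2$ times.

If they have the same left level, their term is at most $\ln(\delta_{n_+}/|\omega_+|)$. Each pair of right levels arises in this way at most $m_-$ times. Therefore

$$
F_{\mathcal C}\le m_+^2\Sigma_-+m_-\Sigma_+.
$$

There are three cases. If $m_+=1$, then $F_{\mathcal C}\le\Phi_-$. If $m_-=1$, then $F_{\mathcal C}\le\Phi_+$. If both are at least two, Eq. (16) gives $\Phi_\pm\ge g$ and $m_\pm^2\le4\Phi_\pm/g$. In that case

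$$
F_{\mathcal C}\le8\Phi_-\Phi_+/g,\qquad\ell_\pm\ge n. \tag{17}
$$

*Switching on the bond.* Consider $H_0+zV$ for complex $z$ with $|z|\le T=e^{13g}$. The perturbation has norm at most $e^{-12g}<e^{-11g}/4$. Since $H_0$ is Hermitian, every eigenvalue stays within that distance of the spectrum of $H_0$.

Each cluster can therefore be enclosed by a fixed contour that no eigenvalue crosses. The enclosed eigenvalues $E_i(z)$ differ by at most $2^ne^{-11g}\le e^{-10g}$. Their power sums are contour integrals of the resolvent, so their symmetric polynomials are analytic in $z$. In particular,

$$
f_{\mathcal C}(z)=\prod_{i<j}\left(\frac{E_i(z)-E_j(z)}{e^{-10g}}\right)^2
$$

is analytic, with $|f_{\mathcal C}|\le1$ and $|f_{\mathcal C}(0)|=e^{-2F_{\mathcal C}}>0$.

Apply Lemma 3 to each of the at most $2^n$ clusters. Outside an event of probability $31\rho\,2^ne^{-13g/20}$, all of them satisfy

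$$
\sum_{i<j}\ln\frac{e^{-10g}}{|E_i(u)-E_j(u)|}\le\tfrac65F_{\mathcal C}. \tag{18}
$$

Different clusters of $H_I$ remain more than $e^{-11g}/2>\delta_n$ apart, so a window in Eq. (7) meets at most one of them. All terms in Eq. (18) are nonnegative, and $\delta_n\le e^{-10g}$. Hence

$$
\Phi(I)\le\tfrac65\max_{\mathcal C}F_{\mathcal C}.
$$

If the maximizing cluster falls under one of the first two cases, Eq. (9) gives $\ell(I)\le\frac65\ell_-$ or $\ell(I)\le\frac65\ell_+$. In the third case, Eqs. (17), (10) and (9) give

$$
\varphi(\ell(I))\le10\,\frac{\varphi(\ell_-)\varphi(\ell_+)}{\varphi(n)}\le\varphi\left(\frac{10\,\ell_-\ell_+}{n}\right).
$$

This proves Eq. (15). ∎

### D. Flow to large scales

Put $p=2q+4$ and $Y(I)=\ell(I)/n$. Decreasing $\varepsilon$ only strengthens Theorem 1, so we may assume

$$
\varepsilon\le\tfrac29\,(5/2)^{-p}\,2^{-q}. \tag{19}
$$

We prove by induction on $n$ that, for large enough $\lambda$,

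$$
\mathbb E\,Y(I)^p\le\varepsilon\,n^{-q}. \tag{20}
$$

Intervals up to a size $n_*$ will be treated by Lemma 1. Larger intervals will be cut in two.

#### 1. Choosing the cut

Under (A), take $n_*=4n_0$. For $n>n_*$, some middle bond has strength at most $\gamma^{n/4}$, and we cut there. The two parts are independent.

Under (B), the cut is random, and we must preserve independence. Put $b=(1-\theta)/4$, so that $1-b>1/\beta$. Since $\theta\beta<1$, we have $(\ln\varphi(m))^\theta=o(\ln m)$. There is thus a constant $c_1\in(0,1]$, depending only on $c$ and $\theta$, such that

$$
\mathbb P\left(\|V_x\|\le\gamma^{\varphi(m)}\right)\ge c_1m^{-b}\qquad(m\ge1).
$$

Let $t_x$ be the quantile of $\|V_x\|$ in its own distribution, with ties broken by an independent random number. Then $t_x$ is uniform on $[0,1]$. Call the bond *eligible at size $m$* if

$$
c_1(3m/2)^{-b}<t_x\le c_1m^{-b}.
$$

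This event has probability $c_2m^{-b}$, with $c_2>0$, and it implies $\|V_x\|\le\gamma^{\varphi(m)}$. We cut $I$ at its leftmost middle bond eligible at size $n$, if there is one.

Knowing the cut changes the law of some bonds, so we prove Eq. (20) for a class of laws. Call a law *$n$-admissible* if two conditions hold. First, it arises from the original law by conditioning each bond separately on an event involving its own $t_x$. Second, each bond is eligible at size $m$ with probability at least $c_2m^{-b}$, for every $m\le n$. The original law is admissible, and Lemmas 1–4 apply to every admissible law.

The position of the cut tells us only one thing about the bonds inside $I_\pm$: some of them are not eligible at size $n$. Eligibility at a size $m\le2n/3$ excludes eligibility at size $n$, so this information cannot lower its probability. Given the cut, the two parts are therefore independent, with $n_\pm$-admissible laws. The probability that no cut exists is at most $\exp(-c_2n^{1-b}/4)$.

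#### 2. Exceptional events

Let $\mathcal B$ be the event that no cut exists or that Eq. (15) fails. The Cauchy–Schwarz inequality and Lemma 1 give

$$
\mathbb E[Y^p;\mathcal B]\le C\,[\varphi^{-1}(32^n)]^p\,\mathbb P(\mathcal B)^{1/2}.
$$

We always have $\varphi^{-1}(32^n)\le32^n$. Under (B) we also have $\varphi^{-1}(32^n)\le\exp(4n^{1/\beta})$. Lemma 4 now yields

$$
\mathbb E[Y^p;\mathcal B]\le C^ne^{-\lambda n/4}+C\exp\left(4p\,n^{1/\beta}-c_2n^{1-b}/8\right). \tag{21}
$$

The last term is absent under (A). Under (B), because $1-b>1/\beta$, we can choose $n_*$ so that it is at most $\varepsilon n^{-q}/9$ for $n>n_*$. This choice does not involve $\gamma$.

Next take $\lambda$ large enough that the first term is at most $\varepsilon n^{-q}/9$ for all $n$. Increasing $\lambda$ further, the first bound in Eq. (11) establishes Eq. (20) for $n\le n_*$.

#### 3. The induction step

Let $n>n_*$, $\kappa_\pm=n_\pm/n$ and $Y_\pm=Y(I_\pm)$. Outside $\mathcal B$, Eq. (15) implies

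$$
Y^p\le\left(\tfrac65\kappa_-Y_-\right)^p+\left(\tfrac65\kappa_+Y_+\right)^p+\left(\tfrac52Y_-Y_+\right)^p. \tag{22}
$$

We average the right side with the cut fixed and use the induction hypothesis.

Since $\kappa_\pm\le2/3$, we have $(6\kappa_\pm/5)^p\le\kappa_\pm^{p/2}=\kappa_\pm^{q+2}$. The first two terms therefore contribute at most

$$
\varepsilon n^{-q}(\kappa_-^2+\kappa_+^2)\le\tfrac59\,\varepsilon n^{-q}.
$$

By independence, $n_-n_+\ge n/2$ and Eq. (19), the third term contributes at most

$$
(5/2)^p\,\varepsilon^2(n_-n_+)^{-q}\le\tfrac29\,\varepsilon n^{-q}.
$$

The event $\mathcal B$ adds at most $\frac29\varepsilon n^{-q}$. The three contributions sum to $\varepsilon n^{-q}$, which proves Eq. (20).

Finally, for $m\ge n$, Markov's inequality gives

$$
\mathbb P(\ell(I)>m)\le\varepsilon\,n^{p-q}m^{-p}\le\varepsilon\,m^{-q}.
$$

When $\ell(I)\le m$, Eq. (8) gives $\Delta(I)\ge e^{-13g_m}\ge\gamma^{\varphi(m)/7}$. This proves Theorem 1. ∎

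## IV. Quasi-local integrals of motion

### A. Construction

We now prove Theorem 2. Cut the chain at its weakest middle bond, choosing the leftmost in a tie. Repeat within each part, down to single sites. We call the resulting intervals *blocks*.

For a single site, let $U_I$ diagonalize the on-site term, with $U_I=1$ if $A_x=0$. For a larger block, write $H_I=H_0+uV$ as before. Let the unitary $W_I$ send the $j$th product eigenvector of $H_0$ to the $j$th eigenvector of $H_I$, both in order of increasing energy. Choose phases so that the overlaps of corresponding vectors are nonnegative. Set

$$
U_I=W_I\,(U_{I_-}\otimes U_{I_+}).
$$

Then $U_I^\dagger H_IU_I$ is diagonal. By Weyl's inequality,

$$
U_I^\dagger H_IU_I=U_{I_-}^\dagger H_{I_-}U_{I_-}+U_{I_+}^\dagger H_{I_+}U_{I_+}+D_I,\qquad\|D_I\|\le\|V\|, \tag{23}
$$

where $D_I$ is diagonal and supported in $I$. We take $U$ to be the unitary of the whole chain.

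#### 1. Regular blocks

Under (A), put $\tilde\varphi=\varphi$. Under (B), define $\tilde\varphi$ by Eq. (3) with an exponent $\tilde\beta$ between $\beta$ and $1/\theta$. Call an interval of $n\ge2$ sites *regular* if its weakest middle bond $V$ and the corresponding parts $I_\pm$ satisfy three conditions:

1. $\|V\|\le\gamma^{\tilde\varphi(n)/4}$.
2. $\Delta(I_\pm)\ge\gamma^{\tilde\varphi(n)/7}$.
3. Equation (13) holds with $g=\lambda\tilde\varphi(n)$.

In a regular block, all spacings of $H_0$ are at least $\Delta_0=\gamma^{(1/7+1/100)\tilde\varphi(n)}$, and $\|V\|\le\Delta_0/2$. The $j$th level of $H_I$ is thus at least $\Delta_0/2$ from every level of $H_0$ except the $j$th.

The eigenvalue equation then bounds the component of the new eigenvector orthogonal to the old one by $2\|V\|/\Delta_0$. The two vectors differ in norm by at most $3\|V\|/\Delta_0$. Summing over eigenvectors in the Hilbert–Schmidt norm gives

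$$
\|W_I-1\|\le3\cdot2^{n/2}\,\|V\|/\Delta_0\le\gamma^{n/12}. \tag{24}
$$

Here we used $3\cdot2^{n/2}\le\gamma^{-n/100}$ and $\frac14-\frac17-\frac2{100}>\frac1{12}$.

Define $R_x$ as the size of the largest irregular block containing $x$. If there is none, set $R_x=1$.

#### 2. Locality

Iterating Eq. (23) and expanding in products of $\sigma^z$ gives Eq. (5). If $S$ contains $x$ and spans $d>R_x$ sites, then $J_S$ receives contributions only from regular blocks containing $S$. These blocks have distinct sizes, all at least $d$. Hence $|J_S|\le\sum_{n\ge d}\gamma^{n/4}\le2\gamma^{d/4}$, which proves (i).

For $r\ge R_x$, let $B$ be the largest block containing $x$ with at most $r$ sites. Every larger block containing $x$ is regular. Replace the rotations $W_I$ of these larger blocks by the identity. By Eq. (24), the resulting unitary $U'$ satisfies

$$
\|U-U'\|\le\sum_{n>r}\gamma^{n/12}\le2\gamma^{r/12}.
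$$

It is a tensor product of $U_B$ and a unitary outside $B$. Thus $U'OU'^\dagger$ and $U'^\dagger OU'$ are supported in $B$, which proves (ii).

#### 3. Rarity of irregular blocks

Consider a fixed interval of $n$ sites.

Under (A), condition 1 always holds for $n>4n_0$, and for all $n\ge2$ if $n_0=1$. Under (B), the inequality $\theta\tilde\beta<1$ implies that each bond meets condition 1 with probability at least a constant times $n^{-1/2}$. The condition therefore fails with probability at most $e^{-c_3\sqrt n}$, where $c_3>0$ does not depend on $\gamma$.

For condition 2, apply Theorem 1 with exponent $q+3$, tolerance $\varepsilon/6$ and $m=\varphi^{-1}(\tilde\varphi(n))\ge n$. There are fewer than $2n$ possible parts $I_\pm$, so the failure probability is at most $\varepsilon n\,m^{-q-3}/3$.

By Lemma 2, condition 3 fails with probability at most $C^ne^{-\lambda n}$.

At most $n$ intervals of size $n$ contain $x$. Consequently,

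$$
\mathbb P(R_x>r)\le\sum_{n>r}n\left(\frac{\varepsilon n}{3m^{q+3}}+C^ne^{-\lambda n}+e^{-c_3\sqrt n}\right). \tag{25}
$$

Under (A), the last term is absent once $r\ge4n_0$, or for all $r\ge1$ if $n_0=1$.

For integer $r$, the first term sums to at most $\varepsilon r^{-q}/3$. The second obeys the same bound when $\lambda$ is large. The third does so for $r\ge n_1$, when $n_1$ is large. This gives Eq. (6).

Under (B), $\ln m/\ln n\to\infty$ because $\tilde\beta>\beta$. Every term in Eq. (25) then decays faster than any power of $n$. This completes the proof of Theorem 2. ∎

### B. Memory, entanglement and transport

The usual signatures of localization follow. Consider first (A) with $n_0=1$ and $A_x=0$, which includes the Heisenberg chain with the envelope (2). With probability at least $1-\varepsilon$ we have $R_x=1$, and the proof of (ii) gives $\|\tau^z_x-\sigma^z_x\|\le4\gamma^{1/12}$. On this event, every eigenstate $\psi$ and every time $t$ satisfy

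$$
|\langle\psi|\sigma^z_x|\psi\rangle|\ge1-4\gamma^{1/12},\qquad\|\sigma^z_x(t)-\sigma^z_x\|\le8\gamma^{1/12}. \tag{26}
$$

The spin stays almost fully polarized throughout the spectrum, in violation of eigenstate thermalization. It also retains its initial value forever, for any length of the chain.

Next consider the entanglement across the bond $(x,x+1)$, under either condition. Start from the largest block containing $x$ with at most $R_x$ sites. Its eigenstates have entropy at most $R_x\ln2$ across this bond.

Each subsequent merger adds a block lying on one side of the bond and applies a rotation obeying Eq. (24). By the continuity bound for entropy (Audenaert, 2007), it changes the entropy by at most $\eta n\ln2+h(\eta)$. Here $\eta=\gamma^{n/12}$ and $h$ is the binary entropy. These changes sum to less than one, so every eigenstate obeys

$$
S_{\rm ent}\le R_x\ln2+1. \tag{27}
$$

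For $q>1$, the disorder average of the right side is bounded uniformly in $L$. This is the area law at all energies.

Finally, Theorem 2 bounds the tails of the dressed spins by $C_x\gamma^{r/12}$ for all $r$, where $C_x=4\gamma^{-R_x/12}$. The prefactor satisfies $\mathbb P(C_x>M)\le K/\ln^q(1+M)$ for some constant $K$. Borgnia et al. (2026) showed that such a bound with $q>2$ has two consequences for a bounded finite-range Hamiltonian:

- The energy transferred across a cut, maximized over states and times, has a disorder average bounded uniformly in $L$ (their Theorem I.5).
- The mean entanglement generated from a fixed product state grows at most logarithmically in time (their Corollary I.7).

Both statements therefore hold for our chains without any spectral assumption.

## V. Outlook

We have shown that bonds on the exponential scale set by the many-body level spacing suffice for a complete set of LIOMs. The interaction is arbitrary, and we used no information about the dynamics inside resonant regions. The conclusions survive any change of the operators $A_x$ and $V_x$ that preserves (A) or (B).

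The result has two limitations. First, Theorem 1 is not limited level attraction. Its probability bound is a power of $\ln(1/\delta)$ rather than a power of $\delta$. Under (A), that power can be made as large as desired only by decreasing $\gamma$.

Second, the weak bonds are essential to the proof. It does not cover uniform exchange, independent bonds of bounded density, or perturbations that fill in the weak bonds. In a strongly disordered uniform chain, a long nonresonant stretch is expected to act as an exponentially weak effective bond. Lemma 4, however, needs a random amplitude that controls this bond without appreciably shifting the levels on either side. Finding such a parameter, or a substitute for it, would bring the flow (15) to bear on the standard random-field chain.
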